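\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{mathptmx}

\newcommand{\mm}{\mathfrak m}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Ic}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\sExt}{\mathcal{E}xt}

\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{constr}[thm]{Construction}

\numberwithin{equation}{thm}
\renewcommand{\theenumi}{\alph{enumi}}

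\title[Linearity defects over Veronese subrings]{Linearity defects over high Veronese subrings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
All sufficiently high Veronese subrings of a standard graded algebra are Koszul. This article is about when they are absolutely Koszul, meaning that every finitely generated graded module has finite linearity defect. In every characteristic, this is proved to happen always in Krull dimension at most two, and never in Krull dimension at least four. For the coordinate ring of an integral projective surface over an algebraically closed field, it happens if and only if the canonical class has negative degree or the surface is of K3 type. The proofs rest on the construction of a quadric through the surface whose matrix factorization has as few linear syzygies as the Hilbert series allows.
\end{abstract}

\maketitle

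\section{Introduction}

The subject of this article is the linear part of minimal free resolutions over the coordinate rings of sufficiently positive projective embeddings. Let $R$ be a standard graded algebra over a field $k$, and $F$ the minimal free resolution of a finitely generated graded $R$-module $M$. Erasing the entries of degree at least two from the differentials of $F$ leaves a complex $\lin^RF$. Building on work of Eisenbud, Fl{\o}ystad, and Schreyer~\cite{EFS}, Herzog and Iyengar~\cite{HI} defined the \emph{linearity defect} of $M$ to be
\[
\ld_RM=\sup\{i\mid H_i(\lin^RF)\ne0\}\,.
\]
Iyengar and R\"omer~\cite{IR} call $R$ \emph{absolutely Koszul} when this number is finite for every $M$. Over such a ring the Poincar\'e series of all modules are rational and share a denominator. The main examples are the Koszul algebras with the \emph{Backelin--Roos property}, that is, those that receive a Golod homomorphism from a complete intersection.

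By a theorem of Backelin~\cite{Ba}, the Veronese subring $A^{(d)}=\bigoplus_jA_{jd}$ of any standard graded algebra $A$ is Koszul for $d\gg0$; see also \cite{ERT}. Conca, De Negri, and Rossi~\cite{CDR} asked how the absolutely Koszul property behaves under this operation. The work on this question has centered on polynomial rings $A=k[t_1,\dots,t_n]$ in characteristic zero. Conca, Iyengar, Nguyen, and R\"omer~\cite{CINR} proved that $A^{(d)}$ is then absolutely Koszul when $n\le3$, and for a few other pairs $(n,d)$. Using machine computations, Nguyen~\cite{Ng2} found Veronese subrings with $d\le5$ that are not. He left open the range $n\ge4$, $d\ge6$, and asked for a conceptual approach.

Theorems~\ref{thm:curves}, \ref{thm:surfaces}, and \ref{thm:higher} settle the asymptotic form of the question for every projective variety, in every characteristic:

\smallskip

\emph{Let $A$ be a standard graded algebra over an algebraically closed field and set $X=\Proj A$. The following statements hold for all $d\gg0$.
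\begin{enumerate}
\item If $\dim X\le1$, then $A^{(d)}$ is absolutely Koszul.
\item If $A$ is a domain and $\dim X=2$, then $A^{(d)}$ is absolutely Koszul if and only if either $K_X\cdot H<0$, or $\omega_X\cong\Oc_X$ and $H^1(X,\Oc_X)=0$.
\item If $\dim X\ge3$, then $A^{(d)}$ is not absolutely Koszul.
\end{enumerate}}

\smallskip

Here $H$ is the hyperplane class. No restriction is placed on the singularities of $X$; for a singular surface, $K_X\cdot H$ is read off from the Hilbert polynomial. In the positive cases $A^{(d)}$ has the Backelin--Roos property, with a complete intersection of at most two quadrics. In the negative ones, an ideal generated by linear forms has infinite linearity defect.

Thus, unlike the Koszul property, finiteness of linearity defects detects birational geometry. By Corollary~\ref{cor:birational}, a smooth projective surface has an embedding whose high Veronese subrings are absolutely Koszul precisely when it is birationally ruled or K3.

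Both directions are proved by examining a pair of linear forms $x,y$ with $xy=0$. If they have no linear annihilators beyond the obvious ones, and the Hilbert series does not vanish at $-1$, then the ideal $(x)$ has infinite linearity defect. If they have no unexpected annihilators in degrees at least two, and the ring has regularity at most two, then it is absolutely Koszul. These criteria are in Section~\ref{sec:pairs}. Such pairs were used earlier by Henriques and \c{S}ega~\cite{HS} to obtain Golod homomorphisms, and by Nguyen~\cite{Ng2}, under different hypotheses, to obtain modules of infinite linearity defect. Section~\ref{sec:veronese} contains a change of rings result and the proof of (a).

The core of the article is Theorem~\ref{thm:quadric}, a maximal rank statement that produces a suitable pair on a codimension two linear section of a surface. When the ring is Cohen--Macaulay and $K_X\cdot H<0$, a general linear section has so few points that two hyperplanes cover it. In characteristic zero, that case of (b) already follows from \cite[Section 5]{CINR}, which draws on \cite{CRV}, and a Gorenstein case close to the K3 case is also treated there. When $K_X\cdot H>0$ a general section has too many points, and a special one must be constructed. We obtain it by deforming a quadric of rank four built from two pencils, in a direction governed by a partition of their base points into halves.

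Statements (b) and (c) are deduced in Section~\ref{sec:main}. Two facts on base points of pencils are deferred to an appendix. Our results are asymptotic and no explicit bound on $d$ is given. For surfaces that are not integral we obtain only a necessary condition.

\section{Pairs of linear zero-divisors}
\label{sec:pairs}

Throughout, $k$ is an algebraically closed field, algebras are standard graded over $k$, and modules are graded and finitely generated. The graded maximal ideal of an algebra is denoted $\mm$. We write $H_M(t)$ for the Hilbert series of $M$; it is a rational function with no pole at $t=-1$. As usual,
\[
\reg_RM=\sup\{j\mid \Tor^R_i(M,k)_{i+j}\ne0\text{ for some }i\}\,.
\]
The regularity of $R$ over the polynomial ring $\Sym R_1$ is denoted $\reg R$. It equals $\sup\{i+j\mid H^i_\mm(R)_j\ne0\}$, and does not change modulo a regular linear form.

\begin{defn}
An algebra $R$ is \emph{Golod over $c$ quadrics} if the kernel of the map $\Sym R_1\to R$ contains a regular sequence of at most $c$ quadrics, with quotient ring $Q$, such that $\reg_QR\le1$.
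\end{defn}

We rely on the following known results.

\begin{rem}
\label{rem:known}
Let $R$ be an algebra.
\begin{enumerate}
\item If $R$ is Golod over $c$ quadrics, then $Q\to R$ is a Golod homomorphism, and $R$ is Koszul and absolutely Koszul. See \cite[Proposition 5.8, Theorem 5.9]{HI}, and \cite[Remark 3.1, Proposition 3.4]{CINR} for the graded versions.
\item If the quotient of $R$ by a regular sequence of linear forms is Golod over $c$ quadrics, then so is $R$. One lifts the quadrics, as in \cite[Lemma 3.7]{CINR}.
\item If $R\to R'$ is surjective and $\reg_RR'=0$, then $\ld_RN=\ld_{R'}N$ for each $R'$-module $N$. This is \cite[Theorem 5.2]{Ng1}.
\end{enumerate}
\end{rem}

\begin{constr}
Let $B$ be an algebra and $x,y\in B_1$ non-zero elements with $xy=0$. The homology of the periodic complex
\begin{equation}
\label{eq:periodic}
\cdots\longrightarrow B(-2)\xrightarrow{\ y\ }B(-1)\xrightarrow{\ x\ }B\xrightarrow{\ y\ }B(1)\longrightarrow\cdots
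\end{equation}
is measured by the numbers
\[
h_j(x,y)=\dim_k\big((0:x)/yB\big)_j+\dim_k\big((0:y)/xB\big)_j\,.
\]
Note that $h_0(x,y)=0$. From $H_{(0:x)}=H_B-t^{-1}H_{xB}$, and the same equality for $y$, one gets
\[
\sum_jh_j(x,y)t^j=2H_B(t)-(1+t^{-1})\big(H_{xB}(t)+H_{yB}(t)\big)\,.
\]
Hence, whenever $h_j(x,y)=0$ for $j\gg0$, one has
\begin{equation}
\label{eq:euler}
\sum_j(-1)^jh_j(x,y)=2H_B(-1)\,.
\end{equation}
\end{constr}

This notation stays in force for the rest of the section.

\begin{prop}
\label{prop:infinite}
If $h_1(x,y)=0$ and $H_B(-1)\ne0$, then $\ld_B(B/xB)=\infty$.
\end{prop}

\begin{proof}
Let $F$ be the minimal free resolution of $B/xB$. The module $F_i$ is generated in degrees at least $i$; let $F'_i$ be the free summand generated by its elements of degree $i$. For $i\ge1$, a cycle of degree $i+1$ in $F_i$ lies in $\mm F_i$, and hence in $F'_i$. As $(0:x)_1=ky$ and $(0:y)_1=kx$, induction on $i$ shows that $F'$ is the complex
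\[
\cdots\xrightarrow{\ x\ }B(-2)\xrightarrow{\ y\ }B(-1)\xrightarrow{\ x\ }B\longrightarrow0\,.
\]
The differential of $\lin^BF$ preserves the difference between the internal and the homological degree of a basis element. Thus $F'$ is a direct summand of $\lin^BF$, as in the proof of \cite[Theorem 5.6]{IR}. If $\ld_B(B/xB)$ were finite, then \eqref{eq:periodic} would be exact, and \eqref{eq:euler} would give $H_B(-1)=0$.
\end{proof}

Vanishing in the complementary range of degrees has the opposite effect.

\begin{prop}
\label{prop:golod}
Assume that $x,y$ are linearly independent and $\reg B\le2$. If $h_j(x,y)=0$ for all $j\ge2$, then $B$ is Golod over one quadric.
\end{prop}

\begin{proof}
Write $S=\Sym B_1=k[x,y,z_1,\dots,z_s]$ and set $Q=S/(xy)$. Fix $j\ge2$. We have to prove that $\Tor^Q_i(B,k)_{i+j}=0$ for each $i$.

Let $G$ be the minimal free resolution of $k$ over $k[x,y]/(xy)$. For $n\ge1$ the module $G_n$ has two generators, of degree $n$, and for $n\ge2$ the differential $G_n\to G_{n-1}$ is diagonal with entries $x$ and $y$. The hypothesis thus yields $H_n(B\otimes G)_{n+j}=0$ for $n\ge2$. The tensor product of $G$ with the Koszul complex on $z_1,\dots,z_s$ resolves $k$ over $Q$. Therefore $\Tor^Q_i(B,k)_{i+j}$ is filtered by subquotients of the spaces
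\[
{\textstyle\bigwedge^{l}}k^s\otimes_kH_{i-l}(B\otimes G)_{i-l+j}\qquad\text{for }0\le l\le s\,,
\]
and so it is zero for $i\ge s+2$.

The standard change of rings sequence for $S\to Q$ contains the exact segment
\[
\Tor^Q_{i+2}(B,k)_{i+2+j}\longrightarrow\Tor^Q_{i}(B,k)_{i+j}\longrightarrow\Tor^S_{i+1}(B,k)_{i+2+j}\,.
\]
The last term is zero, because $\reg B\le 2$. Descending induction on $i$ finishes the proof.
\end{proof}

The next statement is needed only for surfaces of K3 type. It is a graded form of a theorem of Henriques and \c{S}ega~\cite{HS}, and we include a short proof.

\begin{prop}
\label{prop:gorenstein}
Assume that $B$ is Gorenstein of dimension one, with canonical module $B(2)$, and that $\dim_kB_1\ge6$. If $x,y$ are linearly independent and \eqref{eq:periodic} is exact, then $B$ is Golod over two quadrics.
\end{prop}

\begin{proof}
Let $\ov B$ be the quotient of $B$ by a general linear form. It is an artinian Gorenstein algebra with socle in degree three. Over it, $x,y$ remain independent and \eqref{eq:periodic} remains exact. Set $D=\ov B/x\ov B$. As $D(-1)$ is isomorphic to the ideal $y\ov B$, the algebra $D$ is Gorenstein with socle in degree two. Hence $\reg D=2$, and $sD_1=D_2$ for each non-zero $s\in D_1$.

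Set $S=\Sym\ov B_1$. Since $\dim_kD_1\ge4$, there are $s,s'\in S_1$ such that $x,y,s,s'$ are linearly independent and $ss'=0$ in $D$. The proof of Proposition~\ref{prop:golod} shows that $D$ has regularity at most one over $S/(x,ss')$. Choose $w\in S_1$ with $ss'=xw$ in $\ov B$. Neither $x$ nor $y$ divides $ss'-xw$, so $Q=S/(xy,ss'-xw)$ is a complete intersection, and the periodic complex on $x,y$ resolves $Q/xQ=S/(x,ss')$ over $Q$. This resolution stays acyclic upon tensoring with $\ov B$, and therefore
\[
\Tor^Q(\ov B,k)\cong\Tor^{Q/xQ}(D,k)\,.
\]
Thus $\reg_Q\ov B\le1$, and Remark~\ref{rem:known}(b) applies.
\end{proof}

\section{Veronese subrings}
\label{sec:veronese}

Let $A$ be an algebra. We set $X=\Proj A$ and $V_m=H^0(X,\Oc_X(m))$.

\begin{rem}
\label{rem:veronese}
For $R=A^{(d)}$ one has $H^i_\mm(R)_j=H^i_\mm(A)_{jd}$. When $d\gg0$ these spaces are zero for all $i$ and all $j\ge1$. In that case $\reg R\le\dim A$, and $R_j=V_{jd}$ for $j\ge1$.
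\end{rem}

The following result allows one to replace $X$ by a closed subscheme when looking for modules of infinite linearity defect.

\begin{prop}
\label{prop:quotient}
Let $A\to A'$ be a surjective homomorphism of algebras. For $d\gg0$, each module over $(A')^{(d)}$ has the same linearity defect over $(A')^{(d)}$ as over $A^{(d)}$.
\end{prop}

\begin{proof}
Set $S=\Sym A_1$. For $1\le l\le d$ the $S^{(d)}$-module $S(-l)^{(d)}$ is generated in degree one and has a linear resolution; see \cite{ABH}. Let $F$ be the minimal free resolution of $A$ over $S$, and let $d$ exceed the degrees of the generators of all the $F_i$. Then $F^{(d)}$ is a finite resolution of $A^{(d)}$ in which $F_0^{(d)}=S^{(d)}$ and the other terms have regularity at most one over $S^{(d)}$. It follows that $\reg_{S^{(d)}}A^{(d)}=0$. The same is true of $A'$. By Remark~\ref{rem:known}(c), both linearity defects equal the one over $S^{(d)}$.
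\end{proof}

On a curve, a quadric of rank four made from two pencils already supplies a good pair of linear forms.

\begin{thm}
\label{thm:curves}
If $\dim A\le2$, then for $d\gg0$ the algebra $A^{(d)}$ is Golod over one quadric, and in particular absolutely Koszul.
\end{thm}

\begin{proof}
Set $R=A^{(d)}$. When $\dim A\le1$ one has $\reg R\le1$, and no quadric is needed.

Suppose $\dim A=2$. Write $d=\alpha+\beta$, with $\alpha,\beta\ge 1$ so large that $H^1(X,\Oc_X(m))=0$ for $m\ge\min\{\alpha,\beta\}$. Choose $a,a'\in V_\alpha$ and $b,b'\in V_\beta$ that are non-zero-divisors on $\Oc_X$, no two of them having a common zero. The element $ab\in R_1$ is regular, so $B=R/(ab)$ satisfies $\reg B\le2$. The classes $x=ab'$ and $y=a'b$ in $B_1$ have product zero. Evaluating at a zero of $a$ and at a zero of $b$ shows that they are linearly independent.

Let $j\ge2$ and let $z\in R_j$ represent an element of $(0:x)$. Then $zb'=wb$ for some $w\in R_j$. The Koszul complexes of sheaves on $b,b'$ and on $a,a'$ are exact. The first gives $z=bz'$ with $z'\in V_{(j-1)d+\alpha}$. Since $H^1(X,\Oc_X((j-1)d-\alpha))=0$, the second gives $z'\in aR_{j-1}+a'R_{j-1}$. Hence the class of $z$ is in $yB$. By symmetry $h_j(x,y)=0$. Now apply Proposition~\ref{prop:golod} and Remark~\ref{rem:known}.
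\end{proof}

\section{Quadrics containing a surface}
\label{sec:quadrics}

In this section $A$ is a domain of dimension three, so that $X\subseteq\PP^N$ is an integral surface. We write its Hilbert polynomial in the form
\[
P(m)=\chi(\Oc_X(m))=\tfrac12(em^2-\kappa m)+\chi\,.
\]
Thus $e$ is the degree of $X$, and $\chi=1-q+p_g$, where $q=h^1(\Oc_X)$ and $p_g=h^2(\Oc_X)$. For smooth $X$ the Riemann--Roch theorem gives $\kappa=K_X\cdot H$; in general we take this as the definition of $K_X\cdot H$.

For $d\gg0$ the ring $R=A^{(d)}$ equals $\bigoplus_{j\in\Z}V_{jd}$, and its Hilbert series is $1-\chi+\sum_{j\ge0}P(jd)t^j$. At $t=-1$ the rational functions $\sum t^j$, $\sum jt^j$, and $\sum j^2t^j$ take the values $\frac12$, $-\frac14$, and $0$. Therefore
\begin{equation}
\label{eq:value}
8H_R(-1)=\kappa d+8-4\chi\,.\tag{$*$}
\end{equation}

The dualizing sheaf $\omega_X=\sExt^{N-2}(\Oc_X,\omega_{\PP^N})$ is torsion-free of rank one. We say that $X$ is \emph{of K3 type} if $\omega_X\cong\Oc_X$ and $q=0$.

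\begin{lem}
\label{lem:invariants}
If $\kappa<0$, then $p_g=0$. If $\kappa=0$, then $\chi\le2$. The surface $X$ is of K3 type if and only if $\kappa=0$ and $\chi=2$, and it is then Cohen--Macaulay.
\end{lem}

\begin{proof}
The support of $\sExt^{N-1}(\Oc_X,\omega_{\PP^N})$ is the finite set of points where $X$ is not Cohen--Macaulay; let $\ell$ be the length of this sheaf. Duality on $\PP^N$ gives $h^0(\omega_X(m))=h^2(\Oc_X(-m))$ for all $m$, and $h^1(\Oc_X(-m))=\ell$ for $m\gg0$. Hence $\omega_X$ has Hilbert polynomial $P(m)+\kappa m+\ell$. In particular, a surface of K3 type has $\kappa=\ell=0$ and $\chi=2$.

A non-zero section $\Oc_X\to\omega_X$ is injective, and its cokernel has Hilbert polynomial $\kappa m+\ell$. So $p_g>0$ forces $\kappa\ge0$. Suppose $\kappa=0$; each such cokernel then has finite length $\ell$. If $p_g\ge2$, some non-zero section vanishes at a smooth point, and so along a curve, which is impossible. Thus $p_g\le1$ and $\chi\le2$. When $\chi=2$ one has $p_g=1$ and $q=0$. The cokernel then has no global sections, so it is zero.
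\end{proof}

Here is the main technical result of this article.

\begin{thm}
\label{thm:quadric}
For $d\gg0$ the ring $R=A^{(d)}$ contains linearly independent linear forms $x_1,x_2,x,y$ with the following properties, where $B=R/(x_1,x_2)$.
\begin{enumerate}
\item The sequence $x_1,x_2$ is $R$-regular, and $xy=0$ in $B$.
\item The complex of sheaves on $\Proj B$ defined by \eqref{eq:periodic} is exact.
\item One has $h_1(x,y)\le\max\{0,\,-8H_R(-1)\}$.
\end{enumerate}
\end{thm}

The proof starts from the quadric used for Theorem~\ref{thm:curves}. On a surface the pencils have base points, and the resulting pair has too many linear annihilators. The base points will serve to remove them.

\begin{constr}
\label{constr:pencils}
For a finite set $\Sigma\subset X$, let $V_m(-\Sigma)$ be the space of sections in $V_m$ that vanish on $\Sigma$. Trivializing $\Oc_X(1)$ along $\Sigma$ gives an evaluation map $V_m\to k^\Sigma$. We call $\Sigma$ \emph{independent in degree $m$} when this map is surjective. Set
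\[
r_m=P(m)-2\qquad\text{and}\qquad\delta(m)=em^2-2r_m=\kappa m+4-2\chi\,.
\]
Fix an integer $\alpha$ to which Proposition~\ref{prop:halves} applies, and so large that $e\alpha>\kappa$ and the following hold for all $m\ge\alpha$: the higher cohomology of $\Oc_X(m)$ vanishes; Lemma~\ref{lem:position} applies; and
\begin{equation}
\label{eq:sign}
\delta(m)\ge0\ \text{ if }\kappa\ge0\,,\qquad\delta(m)\le0\ \text{ if }\kappa<0\,.
\end{equation}
For $\kappa=0$ the last requirement is met by Lemma~\ref{lem:invariants}.

Let $d\gg0$ and set $\beta=d-\alpha$. Choose general $a,a'\in V_\alpha$, and then general $b,b'\in V_\beta$. The curves $C_a=\{a=0\}$ and $C_b=\{b=0\}$ are integral and lie in the Cohen--Macaulay locus of $X$. No three of the four sections have a common zero, and the schemes
\[
Z_a=\{a=a'=0\}\,,\qquad Z_b=\{b=b'=0\}\,,\qquad Y=\{a=b=0\}
\]
are reduced sets of $e\alpha^2$, $e\beta^2$, and $e\alpha\beta$ smooth points of $X$.

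Choose partitions $Z_a=T_a\sqcup T'_a$ and $Z_b=T_b\sqcup T'_b$, each into two sets whose sizes differ by at most one. Set
\[
T=T_a\cup T_b\,,\qquad T'=T'_a\cup T'_b\,,\qquad Z=T\sqcup T'\,.
\]
By Proposition~\ref{prop:halves},
\begin{equation}
\label{eq:independent}
T\cup\{p\}\text{ and }T'\cup\{p\}\text{ are independent in degree $d$, for each }p\in Z\,.
\end{equation}
The sizes of $T_a$ and $T'_a$ add up to $2r_\alpha+\delta(\alpha)$. Both are at least $r_\alpha$ if $\delta(\alpha)\ge0$, and both are at most $r_\alpha$ if $\delta(\alpha)\le 0$. So Lemma~\ref{lem:position} gives
\begin{equation}
\label{eq:count}
\dim V_\alpha(-T_a)+\dim V_\alpha(-T'_a)=4+\max\{0,-\delta(\alpha)\}\,.
\end{equation}
When $\delta(\alpha)\ge0$, each of these two spaces is spanned by $a,a'$. The same statements hold for $T_b$ and $T'_b$ in degree $\beta$.

Finally, let $W\subseteq V_{2d}$ be the image of the linear map
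\[
\Phi\colon V_d^4\longrightarrow V_{2d}\,,\qquad
\Phi(\varphi)=a'b'\varphi_1-a'b\varphi_2-ab'\varphi_3+ab\varphi_4\,.
\]
Set $E=\Coker(V_d\to k^Y)$, and let $\rho\colon V_{2d}\to E$ send $f$ to the class of $(f/a'b')|_Y$.
\end{constr}

\begin{lem}
\label{lem:image}
One has $\dim E=p_g$, and the subspace $aV_\beta+bV_\alpha$ has codimension at most $q$ in $V_d(-Y)$. Each $f\in V_{2d}(-Z)$ with $\rho(f)=0$ belongs to $W$.
\end{lem}

\begin{proof}
The first two claims follow from the cohomology sequence of
\[
0\longrightarrow\Oc_X\longrightarrow\Oc_X(\beta)\oplus\Oc_X(\alpha)\longrightarrow\Ic_Y(d)\longrightarrow0\,,
\]
since $E=H^1(X,\Ic_Y(d))$. For the last one, subtract an element of $a'b'V_d$ from $f$ so that $f$ vanishes on $Z\cup Y$. The sections $ab,ab',a'b$ generate the ideal sheaf of $Z\cup Y$, and are, up to sign, the maximal minors of the matrix with rows $(a',0,-a)$ and $(b',-b,0)$. As $Z\cup Y$ consists of smooth points, the Hilbert--Burch complex
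\[
0\longrightarrow\Oc_X(\beta)\oplus\Oc_X(\alpha)\longrightarrow\Oc_X(d)^3\longrightarrow\Ic_{Z\cup Y}(2d)\longrightarrow0
\]
is exact. Its first term has no $H^1$, so $f\in abV_d+ab'V_d+a'bV_d\subseteq W$.
\end{proof}

The next lemma provides the direction of the deformation, and shows that it is unobstructed.

\begin{lem}
\label{lem:direction}
For $d\gg0$ there exist $c\in V_d(-T)$, $\eta\in V_d(-T')$, and $\varphi\in V_d^4$ such that:
\begin{enumerate}
\item $c$ has no zero in $T'$, and $\eta$ has no zero in $T$;
\item $\Phi(\varphi)=c\eta$;
\item $W+cV_d+\eta V_d=V_{2d}$;
\item $b'\varphi_1-b\varphi_2$ has no zero in $T_a$, and $a'\varphi_1-a\varphi_3$ has no zero in $T_b$.
\end{enumerate}
\end{lem}

\begin{proof}
Set $U=V_d(-T)$ and $U'=V_d(-T')$. We claim that for general $c\in U$ and each $p\in T$ the map
\begin{equation}
\label{eq:onto}
U'\longrightarrow E\oplus k\,,\qquad\eta\longmapsto\big(\rho(c\eta),\,\eta(p)\big)
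\end{equation}
is surjective. Evaluation at $p$ is a non-zero functional on $U'$, by \eqref{eq:independent}, and this settles the case $p_g=0$.

Suppose $p_g>0$. Then $\kappa\ge0$, so $\delta(\alpha),\delta(\beta)\ge0$. A non-zero functional $\lambda$ on $E$ is a vector $(\lambda_z)_{z\in Y}$ such that $\sum\lambda_zw(z)=0$ for all $w\in V_d$. We estimate the rank of the bilinear form
\[
\mu_\lambda\colon U\times U'\longrightarrow k\,,\qquad
\mu_\lambda(c,\eta)=\lambda\rho(c\eta)=\sum_{z\in Y}\frac{\lambda_z}{(a'b')(z)}\,c(z)\eta(z)\,.
\]

Let $g$ be the arithmetic genus of $C_a$; it depends only on $\alpha$. The restriction map $V_d\to H^0(C_a,\Oc_{C_a}(d))$ is surjective, and line bundles of degree at least $2g-1$ on $C_a$ have no $H^1$. Hence each subset of $Y$ with at most $e\alpha d-2g+1$ points is independent in degree $d$. So at least $e\alpha d-2g+2$ of the $\lambda_z$ are non-zero.

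If $f\in V_\alpha$ and $f'\in V_\beta$ are such that $af'+bf$ vanishes on $T$, then $f$ vanishes on $T_a$ and $f'$ on $T_b$. Thus $af'+bf$ is in the span of $ab,ab',a'b$. By Lemma~\ref{lem:image}, the kernel of $U\to k^Y$ has dimension at most $3+q$. The same holds for $U'$. The codimensions in $k^Y$ of the images of $U$ and $U'$ therefore add up to at most
\[
2|Y|+|Z|-2P(d)+6+2q=ed^2-2P(d)+6+2q=\kappa d-2\chi+6+2q\,.
\]
Consequently the rank of $\mu_\lambda$ is at least
\[
(e\alpha-\kappa)d-2g+2\chi-2q-4\,,
\]
and this number exceeds $p_g$ for $d\gg0$.

For fixed $\lambda$ and $p$, the $c\in U$ for which $\mu_\lambda(c,-)$ is a scalar multiple of evaluation at $p$ thus form a subspace of codimension at least $p_g$. The class of $\lambda$ moves in a projective space of dimension $p_g-1$, so a general $c$ lies in none of these subspaces. For such a $c$, no non-zero functional on $E\oplus k$ vanishes on the image of \eqref{eq:onto}. The claim is proved.

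Choose $c\in U$ general; it has no zero in $T'$, by \eqref{eq:independent}. By the claim, a general $\eta\in U'$ with $\rho(c\eta)=0$ has no zero in $T$. This gives (a). The product $c\eta$ vanishes on $Z$, so Lemma~\ref{lem:image} yields a $\varphi$ satisfying (b).

Let $f\in V_{2d}$. In view of (a) and \eqref{eq:independent}, subtracting an element of $cV_d+\eta V_d$ makes $f$ vanish on $Z$. By the claim, subtracting next an element of $cU'$ gives also $\rho(f)=0$. Then $f$ is in $W$, which proves (c).

For $\tau\in k$, replacing $c$ by $c+\tau a'b'$ and $\varphi_1$ by $\varphi_1+\tau\eta$ preserves (a), (b), and (c). The section $b'\eta$ has no zero in $T_a$ and $a'\eta$ has none in $T_b$, so (d) holds for general $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\emph{\ref{thm:quadric}}]
Let $\mathcal Y$ be the $k$-scheme of tuples $(x_1,x_2,x,y,u,v)\in V_d^6$ with
\[
xy=x_1u+x_2v\quad\text{in }V_{2d}\,.
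\]
Let $n(x)$ be the dimension of the kernel of the map $V_d^3\to V_{2d}$ given by $(x_1,x_2,x)$, and define $n(y)$ likewise. Each of the following conditions is open on $\mathcal Y$.
\begin{itemize}
\item[(i)] The sections $x_1,x_2,x,y$ are linearly independent.
\item[(ii)] The scheme $\{x_1=x_2=0\}$ is finite and lies in the Cohen--Macaulay locus of $X$.
\item[(iii)] The sections $x_1,x_2,x,y,v$ have no common zero.
\item[(iv)] One has $n(x)+n(y)\le8+\max\{0,-8H_R(-1)\}$.
\end{itemize}

We first check that a $k$-point satisfying them has the required properties. By (ii), the Koszul complex of sheaves on $x_1,x_2$ has no homology in positive degrees. Since $R=\bigoplus_{j\in\Z}V_{jd}$ and taking sections is left exact, $x_1,x_2$ is $R$-regular. This is (a).

At a point of $\Proj B$ where one of $x,y$ is a unit, the other is zero in the local ring, and (b) is clear. At any other point $v$ is a unit, by (iii). The local ring is then $\Oc/(x_1,xy)$, where $\Oc$ is the local ring of $X$, and $xy$ is regular on $\Oc/(x_1)$. Again (b) follows.

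The third coordinate maps the kernel that defines $n(x)$ onto $(0:_Bx)_1$, and sends the three Koszul relations to zero. Thus $\dim(0:_Bx)_1\le n(x)-3$, and similarly for $y$. Hence $h_1(x,y)\le n(x)+n(y)-8$, and (iv) gives (c).

As $k$ is algebraically closed, it now suffices to find a point of $\mathcal Y$ over the field $k((\eps))$ that satisfies (i)--(iv). Take $c,\eta,\varphi$ from Lemma~\ref{lem:direction}, and consider the equation
\[
\Phi(\tilde\varphi)+\eps(\tilde\varphi_1\tilde\varphi_4-\tilde\varphi_2\tilde\varphi_3)-\tilde c\tilde\eta=0
\]
in the unknowns $(\tilde c,\tilde\eta,\tilde\varphi)$. At $\eps=0$ it has the solution $(c,\eta,\varphi)$. There, its derivative with respect to the unknowns has image $W+cV_d+\eta V_d$, which is all of $V_{2d}$. Hensel's lemma yields a solution in $V_d[[\eps]]^6$ with constant term $(c,\eta,\varphi)$. Set
\begin{gather*}
x_1=\tilde c\,,\qquad u=-\eps\tilde\eta\,,\\
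x_2=ab+\eps\tilde\varphi_1\,,\quad x=ab'+\eps\tilde\varphi_2\,,\quad
y=a'b+\eps\tilde\varphi_3\,,\quad v=a'b'+\eps\tilde\varphi_4\,.
\end{gather*}
Expanding, one finds $x_2v-xy=\eps\tilde c\tilde\eta$, so this is a point of $\mathcal Y$.

Conditions (i) and (ii) can be checked at $\eps=0$. The sections $ab,ab',a'b$ are linearly independent, as one sees by restricting to $C_a$ and to $C_b$. They vanish on $T'$ whereas $c$ does not, whence (i). The section $c$ does not vanish identically on either of the integral curves $C_a$ and $C_b$, for both meet $T'$. This gives (ii).

A common zero of the sections in (iii), over an extension of $k((\eps))$, would also be a zero of
\[
\eps^{-1}(b'x_2-bx)=b'\tilde\varphi_1-b\tilde\varphi_2\qquad\text{and}\qquad
\eps^{-1}(a'x_2-ay)=a'\tilde\varphi_1-a\tilde\varphi_3\,.
\]
As $X$ is proper, it would specialize to a common zero of $c,ab,ab',a'b,a'b'$, that is, to a point of $T$. Both $b'\varphi_1-b\varphi_2$ and $a'\varphi_1-a\varphi_3$ would vanish there, contradicting Lemma~\ref{lem:direction}(d). Thus (iii) holds.

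It remains to verify (iv). The kernel of $(x_1,x_2,x)\colon V_d[[\eps]]^3\to V_{2d}[[\eps]]$ is a direct summand of rank $n(x)$. The constant terms of its elements therefore form a $k$-vector space $L$ of dimension $n(x)$. Each $\sigma\in L$ satisfies
\[
\sigma_1c+\sigma_2ab+\sigma_3ab'=0\,.
\]
Restricting to $C_a$ shows that $\sigma_1=af'$ for a unique $f'\in V_\beta$. Then $f'c+\sigma_2b+\sigma_3b'=0$, so $f'$ vanishes on $T'_b$. In this way one gets a linear map $L\to V_\beta(-T'_b)$.

An element $\sigma$ in its kernel has the form $(0,fb',-fb)$ with $f\in V_\alpha$. Choose a relation $\tilde\sigma_1x_1+\tilde\sigma_2x_2+\tilde\sigma_3x=0$ with constant term $\sigma$, and evaluate its coefficient of $\eps$ at a point $p\in T_a$. Since $\sigma_1=0$ and $c(p)=a(p)=0$, the result is
\[
f(p)\cdot(b'\varphi_1-b\varphi_2)(p)=0\,.
\]
By Lemma~\ref{lem:direction}(d), the section $f$ vanishes on $T_a$. We conclude that
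\[
n(x)\le\dim V_\beta(-T'_b)+\dim V_\alpha(-T_a)\,.
\]
Interchanging the roles of the two pencils gives
\[
n(y)\le\dim V_\alpha(-T'_a)+\dim V_\beta(-T_b)\,.
\]
Add these inequalities and use \eqref{eq:count} and \eqref{eq:sign} to get
\[
n(x)+n(y)\le8+\max\{0,-\delta(\alpha)-\delta(\beta)\}\,.
\]
This is (iv), because $\delta(\alpha)+\delta(\beta)=8H_R(-1)$ by \eqref{eq:value}.
\end{proof}

\section{Absolutely Koszul Veronese subrings}
\label{sec:main}

The inequality $H_R(-1)\le0$ is necessary for a Koszul algebra $R$, other than a polynomial ring, to have the Backelin--Roos property; see \cite[Corollary 3.13]{CINR}. For high Veronese subrings of surfaces it turns out to govern the linearity defects of all modules.

\begin{thm}
\label{thm:surfaces}
Let $A$ be a domain of dimension three and $X=\Proj A$. For $d\gg0$ the following conditions on $R=A^{(d)}$ are equivalent:
\begin{enumerate}
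\item $R$ is absolutely Koszul;
\item each quotient of $R$ by three linear forms has finite linearity defect over $R$;
\item $H_R(-1)\le0$;
\item $K_X\cdot H<0$, or $X$ is of K3 type;
\item $R$ is Golod over two quadrics.
\end{enumerate}
When $K_X\cdot H<0$, one quadric suffices in \textup{(e)}.
\end{thm}

\begin{proof}
The implication (a)$\implies$(b) is trivial and (e)$\implies$(a) is Remark~\ref{rem:known}(a). The equivalence of (c) and (d) follows from \eqref{eq:value} and Lemma~\ref{lem:invariants}. For the rest, take $x_1,x_2,x,y$ and $B$ from Theorem~\ref{thm:quadric}, and write $h_j=h_j(x,y)$. Note that $H_B(-1)=4H_R(-1)$.

(b)$\implies$(c). If $H_R(-1)>0$, then $h_1=0$, so Proposition~\ref{prop:infinite} gives $\ld_B(B/xB)=\infty$. The Koszul complex on $x_1,x_2$ is a linear resolution of $B$ over $R$. By Remark~\ref{rem:known}(c), the $R$-module $R/(x_1,x_2,x)$ has infinite linearity defect.

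(d)$\implies$(e). Set $\Gamma=\Proj B$, and recall the exact sequences
\[
0\longrightarrow H^0_\mm(B)_j\longrightarrow B_j\longrightarrow H^0(\Gamma,\Oc_\Gamma(j))\longrightarrow H^1_\mm(B)_j\longrightarrow0\,.
\]
We assert that for each $j\ge3$ one has $H^0_\mm(B)_j=0$, and both $x$ and $y$ map $H^1_\mm(B)_{j-2}$ onto $H^1_\mm(B)_{j-1}$.

When $\kappa<0$, one has $H^3_\mm(R)_0=H^2(X,\Oc_X)=0$, by Lemma~\ref{lem:invariants}. Together with Remark~\ref{rem:veronese}, this yields $\reg B=\reg R\le2$. So $H^0_\mm(B)_j$ and $H^1_\mm(B)_{j-1}$ vanish for $j\ge3$.

When $X$ is of K3 type, it is Cohen--Macaulay, and $H^1(X,\Oc_X(jd))=0$ for all $j\in\Z$, by Serre vanishing, duality, and $q=0$. Thus $R$ is Gorenstein with canonical module $R$, and $B$ is Gorenstein with canonical module $B(2)$. Hence $H^0_\mm(B)=0$, and $H^1_\mm(B)_j$ is dual to $B_{2-j}$. Only the case $j=3$ of the assertion is left. The maps in question are then dual to the maps $B_0\to B_1$ given by $x$ and by $y$, which are injective.

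Now let $j\ge3$ and $z\in(0:x)_j$. By Theorem~\ref{thm:quadric}(b), and because $\Gamma$ is finite, $z|_\Gamma=yw$ for some $w\in H^0(\Gamma,\Oc_\Gamma(j-1))$. By the assertion, after changing $w$ by a multiple of $x$ one may assume that it comes from $B_{j-1}$. Then $z-yw$ lies in $H^0_\mm(B)_j=0$. The same argument applies to $(0:y)$, so $h_j=0$ for $j\ge3$. Since (c) holds, \eqref{eq:euler} and Theorem~\ref{thm:quadric}(c) give
\[
h_2=h_1+8H_R(-1)\le0\,.
\]
Therefore $h_j=0$ for all $j\ge2$.

If $\kappa<0$, then $B$ is Golod over one quadric, by Proposition~\ref{prop:golod}. If $X$ is of K3 type, then $H_R(-1)=0$, so also $h_1=0$, and $B$ is Golod over two quadrics, by Proposition~\ref{prop:gorenstein}. In either case Remark~\ref{rem:known}(b) carries the conclusion to $R$.
\end{proof}

Every threefold contains a surface whose canonical class has positive degree. This is the reason behind the next result, in which $A$ is arbitrary.

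\begin{thm}
\label{thm:higher}
If $\dim A\ge4$, then for $d\gg0$ the ring $R=A^{(d)}$ has an ideal $J$, generated by linear forms, with $\ld_R(R/J)=\infty$. In particular, $R$ is not absolutely Koszul.
\end{thm}

\begin{proof}
Choose an integral closed subscheme $X'\subseteq\Proj A$ of dimension three. Let $P'(m)=c_3m^3+c_2m^2+\cdots$ be its Hilbert polynomial; note that $c_3>0$. By Bertini's theorem~\cite{Jo}, a general form of degree $n$ cuts out an integral surface on $X'$. The Hilbert polynomial of this surface is $P'(m)-P'(m-n)$, so it has
\[
\kappa=6c_3n^2-4c_2n\,.
\]
Fix an $n$ for which this number is positive, and let $A'$ be the coordinate ring of the surface. It is a domain of dimension three and a quotient of $A$.

For $d\gg0$, Theorem~\ref{thm:surfaces} provides a quotient of $(A')^{(d)}$ by three linear forms that has infinite linearity defect over $(A')^{(d)}$. By Proposition~\ref{prop:quotient}, its linearity defect over $R$ is infinite as well. The kernel of $R\to(A')^{(d)}$ is generated by linear forms once $d$ exceeds the degrees of the generators of the kernel of $A\to A'$.
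\end{proof}

\begin{rem}
The absolutely Koszul property is unaffected by algebraic extensions of the ground field; see \cite[Lemma 2.2]{CINR}. So the assertions about it in Theorems~\ref{thm:curves} and \ref{thm:higher} hold over any field.

When $A$ has dimension three and is not a domain, Proposition~\ref{prop:quotient} gives a necessary condition: if $A^{(d)}$ is absolutely Koszul for infinitely many $d$, then each integral surface in $\Proj A$ satisfies condition (d) of Theorem~\ref{thm:surfaces}.
\end{rem}

\begin{cor}
\label{cor:birational}
A smooth connected projective surface $X$ has a projective embedding whose coordinate ring has absolutely Koszul Veronese subrings in all large degrees if and only if $X$ is birationally ruled or a K3 surface.
\end{cor}

\begin{proof}
Given Theorem~\ref{thm:surfaces}, one has to see that $X$ is birationally ruled if and only if $K_X\cdot H<0$ for some very ample $H$. The inequality forces all plurigenera to vanish, and then $X$ is birationally ruled by the theorem of Enriques, which is valid in every characteristic; see \cite{Bad}. Conversely, a birationally ruled surface is either $\PP^2$, where the inequality is clear, or maps onto a curve with general fiber $F\cong\PP^1$. In the latter case $K_X\cdot F=-2$, so one can take $H=H_0+nF$ with $H_0$ very ample and $n\gg0$.
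\end{proof}

We close with examples on both sides of the boundary.

\begin{ex}
Let $A=k[t_1,\dots,t_4]/(f)$, with $f$ irreducible of degree $n$. Then $\kappa=n(n-4)$, and for $n=4$ the surface is of K3 type. Thus the high Veronese subrings of $A$ are absolutely Koszul exactly when $n\le4$. Those of abelian surfaces, of Enriques surfaces, and of surfaces of general type never are.
\end{ex}

\begin{ex}
The answer can depend on the embedding. Let $X=C\times\PP^1$, with $C$ a smooth curve of genus $g\ge2$, and let $H$ have degree $m$ on $C$ and degree $n$ on $\PP^1$. Then $K_X\cdot H=2(g-1)n-2m$, so the high Veronese subrings are absolutely Koszul exactly when $m>(g-1)n$. These rings are not Cohen--Macaulay, as $q=g$. When the inequality holds, all modules over such a ring have rational Poincar\'e series with a common denominator, by \cite[Proposition 1.8]{HI}.
\end{ex}

\appendix

\section{Base points of pencils}

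Here we prove the two statements used in Construction~\ref{constr:pencils}. As there, $X$ is an integral projective surface and $r_m=P(m)-2$.

\begin{lem}
\label{lem:position}
Let $m\gg0$ and let $s,s'\in V_m$ be general. The curve $C=\{s=0\}$ is integral and lies in the Cohen--Macaulay locus of $X$, and $\{s=s'=0\}$ is a reduced set of $em^2$ smooth points of $X$. For each subset $\Sigma$ of it, one has
\[
\dim V_m(-\Sigma)=2+\max\{0,\,r_m-|\Sigma|\}\,.
\]
In particular, $\Sigma$ is independent in degree $m$ when $|\Sigma|\le r_m$.
\end{lem}

\begin{proof}
The first assertions follow from Bertini's theorem~\cite{Jo}, since $X$ is Cohen--Macaulay outside a finite set. The space $V_m/ks$ embeds $C$ as a non-degenerate curve in $\PP^{r_m}$, and $\{s=s'=0\}$ is a general hyperplane section. The formula says that its points are in linearly general position in that hyperplane.

In characteristic zero this is the general position theorem; see \cite[p.~109]{ACGH}. In any characteristic it holds unless $C$ is strange, that is, unless all tangent lines at smooth points of $C$ pass through one point; see \cite[Lemma 1.1]{Ra}. For $m\ge3$ every subscheme of length four imposes independent conditions on $V_m$. So the tangent lines at two distinct smooth points are disjoint, and $C$ is not strange.
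\end{proof}

\begin{prop}
\label{prop:halves}
For each sufficiently large $\alpha$, the following holds when $\beta\gg\alpha$. Let $a,a'\in V_\alpha$ be general, and then $b,b'\in V_\beta$ be general, with sets of common zeros $Z_a$ and $Z_b$. If $\Sigma_a\subseteq Z_a$ and $\Sigma_b\subseteq Z_b$ satisfy
\[
|\Sigma_a|\le\tfrac12e\alpha^2+2\qquad\text{and}\qquad|\Sigma_b|\le\tfrac12e\beta^2+2\,,
\]
then $\Sigma_a\cup\Sigma_b$ is independent in degree $d=\alpha+\beta$.
\end{prop}

\begin{proof}
Fix an injective map $\iota\colon\omega_X\to\Oc_X(m_0)$ with $m_0\ge0$. Take $\alpha$ so large that Lemma~\ref{lem:position} applies in all degrees $m\ge\alpha$, and that
\[
H^1(X,\Oc_X(\alpha))=0\,,\qquad\tfrac12e\alpha^2+2\le2r_\alpha\,,\qquad\dim V_{\alpha-m_0}>3+q\,.
\]
The sections in $bV_\alpha+b'V_\alpha$ vanish on $Z_b$. It thus suffices to prove that they map onto $k^{\Sigma_a}$, and that $\Sigma_b$ is independent in degree $d$.

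The first property is an open condition on $(b,b')$, and there are only finitely many sets $\Sigma_a$. So it is enough to find, for each $\Sigma_a$, one pair that has it. Write $\Sigma_a=\Sigma_1\sqcup\Sigma_2$ with $|\Sigma_i|\le r_\alpha$; both parts are independent in degree $\alpha$. For $\beta\gg\alpha$ the set $Z_a$ is independent in degree $\beta$. Any pair $(b,b')$ with values $(1,0)$ on $\Sigma_1$ and $(0,1)$ on $\Sigma_2$ will do.

We turn to $\Sigma_b$. If $\kappa<0$, then $|\Sigma_b|\le r_\beta$ for $\beta\gg0$. Since $a$ has no zero in $Z_b$, already $aV_\beta$ maps onto $k^{\Sigma_b}$.

Assume $\kappa\ge0$. Then $r_\beta\le\frac12e\beta^2$ for $\beta\gg0$, where for $\kappa=0$ one uses Lemma~\ref{lem:invariants}. The set $\Sigma'=Z_b\setminus\Sigma_b$ thus has at least $r_\beta-2$ points, and Lemma~\ref{lem:position} gives $\dim V_\beta(-\Sigma')\le4$. Set $C=\{b=0\}$. The restriction map $V_\beta\to H^0(C,\Oc_C(\beta))$ has kernel $kb$, and its cokernel has dimension at most $q$. Hence
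\begin{equation}
\label{eq:few}
h^0\big(C,\Oc_C(\beta)(-\Sigma')\big)\le3+q\,.
\end{equation}

Suppose that $\Sigma_b$ is not independent in degree $d$. As $V_d$ maps onto $H^0(C,\Oc_C(d))$, the line bundle
\[
\mathcal L=\Oc_C(d)(-\Sigma_b)\cong\Oc_C(\alpha)(\Sigma')
\]
has $H^1(C,\mathcal L)\ne0$. By duality there is a non-zero map $\mathcal L\to\omega_C$. It is generically bijective, because $\omega_C$ is torsion-free of rank one. The curve $C$ lies in the Cohen--Macaulay locus of $X$, so $\omega_C\cong\omega_X(\beta)|_C$. Since $b$ is general, $\iota$ is bijective at the generic point of $C$. Composing, one gets a non-zero map $\mathcal L\to\Oc_C(m_0+\beta)$, that is, a non-zero section of $\Oc_C(\beta-\alpha+m_0)(-\Sigma')$.

No non-zero element of $V_{\alpha-m_0}$ vanishes on $C$, as $\alpha-m_0<\beta$. Multiplication by the section just found therefore embeds $V_{\alpha-m_0}$ into $H^0(C,\Oc_C(\beta)(-\Sigma'))$. This contradicts \eqref{eq:few} and the choice of $\alpha$.
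\end{proof}

\end{document}
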